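\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\pa}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qed}{\hfill QED\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Quasi-exact solvability and the subspaces preserved by many
differential operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in every order $r$, the spaces of analytic functions of
dimension $N\geq 7r$ that are preserved by more than $r^2+1$
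independent linear differential operators of order at most $r$. No
monomial or polynomial basis is assumed. Up to a change of variable
and a gauge transformation, these are the spaces of polynomials
defined by one-point conditions of total weight $k<r$, and the number
of operators is exactly $(r+1)^2-2k$. Weights $0$ and $1$ give the
$\mathfrak{sl}(2)$ module and the exceptional module of quasi-exact
solvability. The threshold is sharp, since there are transcendental
spaces with $r^2+1$ operators.
\end{abstract}

\section{Introduction}

The aim of this paper is to find all finite-dimensional spaces of
functions that are invariant under a large family of differential
operators of a given order, and to count these operators exactly.

Let us first recall where the question comes from. A Schr\"odinger
operator is {\em quasi-exactly solvable} \cite{Tu88,KO90} when it
preserves a known finite-dimensional space $V$, so that part of its
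spectrum is found by linear algebra. Examples are produced by fixing
$V$ and computing the space $\fD_r(V)$ of linear differential operators
of order at most $r$ that preserve it. The standard choice is the
$\mathfrak{sl}(2)$ module
\[ \cP_n=\langle 1,z,\dots,z^n\rangle , \]
for which $\dim\fD_r(\cP_n)=(r+1)^2$ when $r\leq n$ \cite{GKM07a}.

Building on the work of Post and Turbiner \cite{PT95}, G\'omez-Ullate,
Kamran and Milson \cite{GKM05} studied $\fD_r(V)$ directly for spaces
spanned by monomials. For $r=2$ their analysis singles out $\cP_n$,
with nine operators, and the {\em exceptional module}
$\langle 1,z^2,\dots,z^n\rangle$, with seven. They left open the case
of spaces without a monomial basis. Later work has dealt with
polynomial spaces and second order operators. The exceptional
subspaces of codimension one are classified in \cite{GKM07b,GKM10},
families of codimension two appear in \cite{Ta10,GKM13}, and
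\cite{GGM19} characterizes the operators attached to exceptional
orthogonal polynomials. For general spaces of functions, the algebra of
preserving operators of unrestricted order is studied in
\cite{KMO,BK}.

Here both the space and the order are arbitrary. We show that, if
$\dim V\geq 7r$, the only values of $\dim\fD_r(V)$ above $r^2+1$ are
\[ (r+1)^2,\quad (r+1)^2-2,\quad\dots,\quad r^2+3, \]
and we determine all the spaces that realize each of them.

The spaces that occur are finite-dimensional truncations of the primary
decomposable subspaces of Cannings and Holland \cite{CH}, which Wilson
\cite{Wi} related to Calogero--Moser systems. The term $2k$ in our
formula has a known counterpart in that infinite-dimensional setting:
the invariant of Letzter and Makar-Limanov \cite{LM} is twice the
number of Calogero--Moser particles, see \cite{Be}. The new points are
that a count of operators in a single order forces this structure on an
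arbitrary space of functions, and that the count is exact in every
order $r\geq k$ with $7r\leq\dim V$. For monomial spaces the bound
$(r+1)^2$ amounts to Pollard's inequality \cite{Po}, and the counting
function of Section~\ref{mono} is the one studied in \cite{KL}. Our
result is thus similar in spirit to the function field version of
Freiman's theorem \cite{CZ}. None of these results is used in the
proofs.

Section~\ref{setting} contains the statement of the classification and
the monomial case. In Section~\ref{rational} we prove that a space with
more than $r^2+1$ operators is polynomial in a suitable variable and
gauge. Section~\ref{count} bounds the number of operators in terms of
the singular points of the space. In Section~\ref{exist} we show that
the bound is attained, complete the proof, and discuss operators of
third order.

\section{The direct approach to general invariant subspaces}
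\label{setting}

Functions and coefficients of operators are meromorphic on a disc in
$\CC$; real analytic spaces are included by complexification. Two
spaces are {\em equivalent} if, on smaller discs, one is carried to the
other by $f\mapsto g\cdot(f\circ\varphi)$, with $g\neq0$ and $\varphi$
a change of variable. Equivalence preserves $\dim\fD_r$.

Choose finitely many points $p\in\CC$. At each of them choose integers
$0\leq g_{p,1}<\dots<g_{p,c_p}$ and linear functionals
\begin{equation}\label{cond}
\phi_{p,h}(f)=f^{(g_{p,h})}(p)+\sum_{j<g_{p,h}}\alpha_{p,h,j}\,f^{(j)}(p),
\qquad 1\leq h\leq c_p,
\end{equation}
with arbitrary complex coefficients. Put
\[ c=\sum_p c_p,\qquad k=\sum_{p}\sum_{h=1}^{c_p}(g_{p,h}-h+1). \]
For $n+1\geq c+k$ we call
\[ V=\{f\in\cP_n:\ \phi_{p,h}(f)=0\ \text{for all }p,h\} \]
a {\em cuspidal module of weight $k$}. Since
$\sum_p(g_{p,c_p}+1)\leq c+k$, Hermite interpolation shows that the
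conditions are independent, so $\dim V=n+1-c$. Our main result is the
following.

\begin{theorem}\label{main}
Let $r\geq1$ and let $V$ be a space of analytic functions of dimension
$N\geq 7r$. Then $\dim\fD_r(V)\geq r^2+2$ if and only if $V$ is
equivalent to a cuspidal module of weight $k\leq r-1$. In that case
\[ \dim\fD_r(V)=(r+1)^2-2k. \]
\end{theorem}

The link with monomials comes from local expansions. The {\em
exponents} of an $N$-dimensional space $U$ at a point $p$ are the
orders $a_0<\dots<a_{N-1}$ of its non-zero elements at $p$. We denote
this set by $I_p(U)$; at a general point it is $\{0,\dots,N-1\}$. For
$I\subset\ZZ$ let $\cP_I=\langle z^a:a\in I\rangle$, and let
$\fD_\rho(U,W)$ be the space of operators of order at most $\rho$ that
map $U$ into $W$.

In a local coordinate $z$ centered at $p$, a non-zero
$T\in\fD_\rho(U,W)$ has an expansion
\[ T=\sum_{j\geq d}z^jq_j(z\pa),\qquad \deg q_j\leq\rho,\quad q_d\neq0. \]
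We call $d$ the {\em degree} of $T$ at $p$ and $z^dq_d(z\pa)$ its {\em
leading part}. Since $T(z^a+\cdots)=q_d(a)z^{a+d}+\cdots$, we have
\begin{equation}\label{roots}
q_d(a)=0\quad\text{whenever } a\in I_p(U),\ a+d\notin I_p(W).
\end{equation}
In particular there are at most $\rho$ such exponents $a$. The leading
parts of the elements of a finite-dimensional subspace
$\fD\subset\fD_\rho(U,W)$ span a space $\gr\fD$, and
\begin{equation}\label{gr}
\gr\fD\subset\fD_\rho(\cP_{I_p(U)},\cP_{I_p(W)}),\qquad
\dim\gr\fD=\dim\fD .
\end{equation}

We also need the classical adjoint space. Given a basis $f_i$ of $U$,
define $f_i^\vee$ by $\sum_if_i^{(l)}f^\vee_i=\delta_{l,N-1}$ for
$0\leq l\leq N-1$, and let $U^\vee$ be their span. Differentiating
these relations shows that $\dim U^\vee=N$ and $U^{\vee\vee}=U$. One
has $(g\cP_n)^\vee=g^{-1}\cP_n$, and a change of coordinate alters
$U^\vee$ only by a gauge factor. Each $f_i^\vee$ is a quotient of
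Wronskians, which shows that $I_p(U^\vee)$ is a translate of $-I_p(U)$.

\begin{proposition}\label{dual}
Let $\dim U=N$, $\dim W=M$ and $0\leq t<\min(N,M)$. The spaces
$\fD_{N-1-t}(U,W)$ and $\fD_{M-1-t}(W^\vee,U^\vee)$ are both isomorphic
to
\[ \{K(x,y)\in W\otimes U^\vee:\ K \text{ vanishes to order at least $t$
along } x=y\}, \]
and their dimension is at most $(N-t)(M-t)$.
\end{proposition}

\emph{Proof.} The Wronskian of $U$ is not zero, so every linear map
$U\to W$ is induced by a unique operator $T$ of order less than $N$.
The function $\sum f_i(x)f_i^\vee(y)$ vanishes to order exactly $N-1$
along the diagonal. Hence $K=\sum (Tf_i)(x)f_i^\vee(y)$ vanishes there
to order $N-1$ minus the order of $T$. This gives the first
isomorphism, and the second follows by exchanging $x$ and $y$. By
\eqref{gr} at a general point, it suffices to bound the dimension for
$U=\cP_{N-1}$ and $W=\cP_{M-1}$. In that case $K$ is $(x-y)^t$ times a
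polynomial of bidegree at most $(M-1-t,N-1-t)$.\qed

In particular $\dim\fD_{r-1}(V)\leq r^2$. Therefore, in a subspace of
$\fD_r(V)$ of dimension at least $r^2+2$, the coefficients of $\pa^r$,
which we call the {\em symbols}, span a space of dimension at least
two.

\subsection{Monomial subspaces}\label{mono}

Let $I=\{a_0<\dots<a_{N-1}\}\subset\ZZ$ and
$b(d)=\#\{a\in I: a+d\notin I\}$. For $d>0$, the number $b(d)=b(-d)$
counts the maximal progressions of difference $d$ in $I$. We call these
{\em $d$-chains}; they are the primitive index sets of \cite{GKM05}.
Decomposing an operator by degree as in \cite{PT95,GKM05} gives
\begin{equation}\label{monodim}
\dim\fD_r(\cP_I)=r+1+2\sum_{d>0}\big(r+1-b(d)\big)_+ ,
\end{equation}
where $x_+=\max(x,0)$. We say that $I$ is {\em tame} if $N\geq6r$ and
\begin{equation}\label{tame}
a_l=e+l-\lambda_{l+1}+\mu_{N-l},\qquad 0\leq l\leq N-1,
\end{equation}
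for an integer $e$ and partitions $\lambda,\mu$ with
$|\lambda|+|\mu|\leq r-1$. A tame set has $a_l=e+l$ for
$r-1\leq l\leq N-r$, and so $b(d)>r$ whenever $|d|>r$.

\begin{lemma}\label{monolemma}
If $N\geq7r$, the differences of the elements of $I$ have no common
factor, and $\dim\fD_r(\cP_I)\geq r^2+2$, then $I$ is tame.
\end{lemma}

\emph{Proof.} Let $B_j=\{d>0:b(d)\leq j\}$. By \eqref{monodim},
\begin{equation}\label{Bsum}
\sum_{j=1}^r|B_j|=\sum_{d\in B_r}\big(r+1-b(d)\big)\geq\binom r2+1 ,
\end{equation}
so we can fix $j\leq r$ with $|B_j|\geq j$. Let $\Omega$ consist of the
$r+1$ largest elements of $I$. If $b'(d)$ of the $d$-chains meet
$\Omega$, then $\Omega$ contains $r+1-b'(d)$ pairs of difference $d$.
Hence $\sum_{d\in B_r}(r+1-b'(d))\leq\binom{r+1}2$. Comparing with
\eqref{Bsum}, at most $r-1$ chains with difference in $B_r$ end outside
$\Omega$. Call an index $l\leq N-r-2$ {\em good} if
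$a_l+B_r\subset I$. All but at most $r-1$ of these indices are good.

If $l$ is good and $d\in B_j$, write $a_l+d=a_{l+h}$. The elements
$a_l,\dots,a_{l+h-1}$ lie in different $d$-chains, so $h\leq j$.
Therefore
\[ B_j=\{a_{l+h}-a_l:1\leq h\leq j\}\quad\text{for every good } l. \]
There are two consecutive good indices, and comparing them gives
$B_j=\{\delta,2\delta,\dots,j\delta\}$ for some $\delta$. Since
$b(j\delta)\leq j$, the $j\delta$-chains through $a_l,\dots,a_{l+j-1}$
exhaust $I$ for each good $l$. Thus $\delta=1$, and $I$ contains all
integers between any two elements of good index. It follows that
$a_{r-1},\dots,a_{N-2r-1}$ is a run of more than $r$ consecutive
integers. This yields \eqref{tame} for some partitions $\lambda,\mu$,
as well as $b(d)>r$ for $d>r$.

It remains to bound $w=|\lambda|+|\mu|$. The boxes of $\lambda$
correspond to the pairs $a<x$ below the run with $a\in I$ and
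$x\notin I$, and $x-a$ is the hook length of the box. The boxes of
$\mu$ are described symmetrically above the run. If $h_d$ is the total
number of boxes of hook length $d$, then
\begin{equation}\label{hooks}
b(d)=d+h_d\quad(1\leq d\leq r),\qquad
\sum_{d=1}^r\min(h_d,r+1-d)\geq\min(w,r).
\end{equation}
For the inequality, list the boxes by increasing hook length. A hook of
length $d$ contains $d-1$ boxes with shorter hooks, so a box of hook
length $d$ has position at least $d$ in the list. Hence at most $r+1-d$
of the first $r$ boxes have hook length $d$. Now \eqref{monodim} and
\eqref{hooks} give $\dim\fD_r(\cP_I)\leq(r+1)^2-2\min(w,r)$, so
$w\leq r-1$.\qed

\section{Reduction to polynomial subspaces}\label{rational}

A basis of an invariant space defines a projective curve. We shall show
that the operators impose algebraic equations on this curve, and that
these equations allow no motion except along the curve itself.

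In this Section $n=N-1$. Let $\gamma=(f_0,\dots,f_n)$ be a basis of
$U$, let $\Phi$ be the matrix with rows
$\gamma,\gamma',\dots,\gamma^{(n)}$, and write $T\gamma=\gamma A_T$ for
$T\in\fD_r(U)$, with $A_T$ a constant matrix. At a point $x$ where
$\Phi$ is holomorphic and invertible, Taylor expansion identifies $U$
with $\cP_n$. In the basis $v_i=z^i/i!$ the matrix of $T$ is
\[ \hat T=\Phi(x)A_T\Phi(x)^{-1}. \]
Give the entry $(h,l)$ of a matrix the degree $h-l$. The component of
lowest degree of $\hat T$ is the leading part of $T$ at $x$, acting on
$\cP_n$. So $\hat T$ lies in the space $\cH$ of matrices with no
component of degree less than $-r$.

\begin{lemma}\label{rigid}
Let $N\geq7r$ and let $\fD\subset\fD_r(U)$ have dimension at least
$r^2+2$. For $x$ outside a discrete set, a matrix $X$ with
$[X,\hat T]\in\cH$ for all $T\in\fD$ has no component of degree less
than $-1$. In particular, the first row of $X\Phi(x)$ lies in
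$\langle\gamma(x),\gamma'(x)\rangle$.
\end{lemma}

\emph{Proof.} There are two independent symbols in $\fD$. For $x$
outside a discrete set, $\fD$ therefore contains operators with symbols
$1+O(z)$ and $z+O(z^2)$. Their leading parts are $\pa^r$ and
$Y=z\pa^r+\kappa\pa^{r-1}$, for some $\kappa\in\CC$.

Suppose that the lowest component $X_0\neq0$ of $X$ has degree
$-j\leq-2$, and write $X_0v_{i+j}=\xi_iv_i$ for $0\leq i\leq n-j$. Then
$X_0$ commutes with every homogeneous element of $\gr\fD$ of degree
less than $j-r$. We distinguish two cases.

\begin{enumerate}
\item $j\leq n-3r+2$.

Commutation with $\pa^r$ and $Y$ gives
\begin{align*}
\xi_i&=\xi_{i+r}, & 0&\leq i\leq n-j-r,\\
(i+j+\kappa)\xi_i&=(i+\kappa)\xi_{i+r-1}, & 0&\leq i\leq n-j-r+1 .
\end{align*}
For $0\leq i<r$, subtract the second relation at $i$ from the same
relation at $i+r$. By periodicity $\xi_i=\xi_{i+r-1}$, and then
$j\xi_i=0$. Hence $X_0=0$, a contradiction.

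\item $j\geq n-3r+3$.

Now $j>2r$, so $X_0$ commutes with all of $\gr\fD$. Let $i_0$ and $i_1$
be the first and last indices with $\xi_i\neq0$. For $0\leq d\leq r$,
the elements of degree $d$ of $\fD_r(\cP_n)$ are
\[ S=z^d\,q(z\pa)\prod_{h=0}^{d-1}(z\pa-n+h),\qquad\deg q\leq r-d. \]
If $d\geq1$, applying $X_0S=SX_0$ to $v_{i_0+j-d}$ and to $v_{i_1+j}$
gives $q(i_0+j-d)=0$ and $q(i_1)=0$. These two roots are distinct,
because $i_1\leq n-j\leq3r-3<j-r$. If $d=0$ we get
$q(i_0)=q(i_0+j)$. So there is at least one condition in each of the
degrees $0$ and $r$, and two in each degree between them. Hence
$\dim\gr\fD\leq(r+1)^2-2r=r^2+1$, again a contradiction.\qed
\end{enumerate}

Call a space of rational functions {\em tame} if its exponent set at
every point of $\PP^1$ is tame. Clearing denominators turns such a
space into a space of polynomials.

\begin{theorem}\label{alg}
If $\dim V\geq7r$ and $\dim\fD_r(V)\geq r^2+2$, then $V$ is equivalent
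to a tame space of rational functions.
\end{theorem}

\emph{Proof.} We first show that the curve $[\gamma]$ in $\PP^n$ is
algebraic. Take a disc on which $\Phi$ is holomorphic and invertible,
and let $\Gamma\subset GL_N$ be the Zariski closure of its image. The
variety $\Gamma$ is irreducible, and each $G\in\Gamma$ satisfies the
algebraic equations $GA_TG^{-1}\in\cH$. So a tangent vector $X\Phi(x)$
to $\Gamma$ satisfies $[X,\hat T]\in\cH$ for all $T\in\fD_r(V)$. Let
$\pi:\Gamma\to\PP^n$ be given by the first row. By Lemma~\ref{rigid},
$d\pi$ has rank at most one on a Zariski dense set of smooth points.
Hence the closure of $\pi(\Gamma)$ is a curve.

Let $\Sigma$ be the normalization of this curve. Up to equivalence, $V$
consists of meromorphic functions on the compact surface $\Sigma$, and
their ratios generate its function field. By Cramer's rule the elements
of $\fD_r(V)$ are meromorphic on $\Sigma$.

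Next we show that the differences of the exponents at a point
$p\in\Sigma$ have no common factor. Choose the basis, the gauge and a
local coordinate so that
\[ f_0=1,\qquad f_1=z^{a_1},\qquad f_l=z^{a_l}(1+O(z)), \]
and suppose that $\zeta^{a_l}=1$ for all $l$. The vector
$\gamma_\epsilon(z)=(\epsilon^{-a_l}f_l(\epsilon z))_l$ is holomorphic
in $\epsilon$, and $\gamma_0=(z^{a_l})_l$. If $T=\sum z^jq_j(z\pa)$ in
$\fD_r(V)$ has degree $d$, then
$\sum\epsilon^{j-d}z^jq_j(z\pa)$ acts on $\gamma_\epsilon$ by the
matrix $A_\epsilon$ with entries $\epsilon^{a_h-a_l-d}(A_T)_{hl}$. This
matrix is polynomial in $\epsilon$, and $A_0$ represents the leading
part of $T$. After the substitution $z\mapsto\zeta z$, the operator
acts on $\tilde\gamma_\epsilon(z)=\gamma_\epsilon(\zeta z)$ by the same
matrix. Note that $\tilde\gamma_0=\gamma_0$.

Suppose that
$\tilde\gamma_\epsilon-\gamma_\epsilon=\epsilon^h\psi+O(\epsilon^{h+1})$
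with $\psi\neq0$. At a fixed $x\neq0$ the two Wronskian matrices
satisfy
$\tilde\Phi_\epsilon\Phi_\epsilon^{-1}=1+\epsilon^hX+O(\epsilon^{h+1})$,
where $X\Phi_0$ has first row $\psi(x)$. Both of them conjugate
$A_\epsilon$ into $\cH$, so $[X,\Phi_0A_0\Phi_0^{-1}]\in\cH$.
Lemma~\ref{rigid}, applied to $\cP_{I_p(V)}$ and $\gr\fD_r(V)$, shows
that $\psi(x)\in\langle\gamma_0(x),\gamma_0'(x)\rangle$ for general
$x$. The first two components of $\psi$ vanish, while $1$ and $z^{a_1}$
have non-zero Wronskian. Thus $\psi=0$, a contradiction. We conclude
that $f_l(\zeta z)=f_l(z)$ for all $l$. As the $f_l$ generate the
function field, $\zeta=1$.

By \eqref{gr} and Lemma~\ref{monolemma}, every $I_p(V)$ is now tame. So
each $T\in\fD_r(V)$ has degree at least $-r$ at every point, and its
symbol is a holomorphic section of the $r$-th power of the tangent
bundle of $\Sigma$. There are two independent symbols, which is
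possible only if $\Sigma=\PP^1$.\qed

\section{Singular points and the number of operators}\label{count}

Let $V$ be tame of dimension $N$, with data $e_p,\lambda_p,\mu_p$ in
\eqref{tame}. These vanish at all but finitely many $p\in\PP^1$. Put
\[ k=\sum_p|\lambda_p|,\qquad k^\vee=\sum_p|\mu_p|,\qquad
m=1-N-\sum_pe_p . \]
The space $V^\vee$ is also tame, with $\lambda_p$ and $\mu_p$
exchanged, and $\dim\fD_r(V^\vee)=\dim\fD_r(V)$ by
Proposition~\ref{dual}.

We shall use the Pl\"ucker formulas, which hold for any space $V$ of
rational functions. Let $\cE_t\subset V\otimes\cO$ be the subbundle
whose fibre at a general $y\in\PP^1$ consists of the functions of order
at least $t$ at $y$. Its annihilator $\cE_t^\perp$ has the same degree,
and is spanned at a general point by $\gamma,\dots,\gamma^{(t-1)}$. The
expression
$\gamma\wedge\dots\wedge\gamma^{(t-1)}(dz)^{t(t-1)/2}$ is independent
of the coordinate and has order $\sum_{l<t}(a_l(p)-l)$ at $p$. Hence
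\begin{equation}\label{degE}
\deg\cE_t=t(t-1)+\sum_p\sum_{l<t}\big(a_l(p)-l\big).
\end{equation}
For $t=N$ this reads
\begin{equation}\label{plucker}
\sum_p\sum_{l<N}\big(a_l(p)-l\big)=-N(N-1),
\end{equation}
which for a tame space becomes
\begin{equation}\label{balance}
k^\vee-k=Nm .
\end{equation}
In particular, passing to $V^\vee$ changes the sign of $m$.

Our bounds come from shrinking the target space one step at a time. The
{\em rows} of a tame space $W$ are the non-zero parts of its partitions
$\lambda_p$. Given integers $\sigma_p$ between $0$ and the number of
rows at $p$, let
\[ W(\sigma)=\{f\in W:\ \ord_pf\geq a_{\sigma_p}(p)\text{ for all }p\}. \]
Starting from $\sigma=0$, we {\em remove the row}
$\lambda_{p,\sigma_p+1}$ by increasing $\sigma_p$ by one. The removal
is {\em effective} if it lowers $\dim W(\sigma)$, necessarily by one.

Suppose that $W$ has dimension $M$, has $m=0$, and has $s$ rows. When
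all of them are removed, the remaining functions satisfy
$\ord_pf\geq e_p+\sigma_p$ for all $p$. The rational functions with
this property form a space $g\cP_{M-s-1}$, which is zero if $s\geq M$.
Two consequences will be used. If $s\leq r$, all removals are effective
and they end at $g\cP_{M-s-1}$. If $s>r$, any sequence of removals can
be continued until the codimension is exactly $r$.

The {\em cost} of a removal is the resulting drop in
$\dim\fD_\rho(U,W(\sigma))$. It is zero unless the removal is
effective.

\begin{lemma}\label{cost}
Let $U$ and $W$ be tame and $\rho\leq r$. Removing a row of length
$\ell$ from $W$ costs at most $\rho+1$. Moreover, it costs at most
\begin{enumerate}
\item[i)] $r+1-\ell$, if $U=W$ and $\rho=r$;
\item[ii)] $(\rho+1-\ell)_+$, if $U$ has no rows;
\item[iii)] $r-1$, if $\rho=r-1$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Work at the point where the row is removed, and write
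$\sigma$ for $\sigma_p$, so that $a_\sigma=e+\sigma-\ell$. Let
$u_l,e',\lambda'$ be the exponents and data of $U$ there. If
$T\in\fD_\rho(U,W(\sigma))$ has degree $d$, then by \eqref{roots} at
most $\rho$ of the numbers $u_l+d$ lie outside
$\{a_\sigma,a_{\sigma+1},\dots\}$. Hence $u_\rho+d\geq a_\sigma$ and
$u_{\rho+r}+d\geq a_{\sigma+r}$. The second inequality says that
\begin{equation}\label{degbound}
d\geq e-e'+\sigma-\rho .
\end{equation}
The operator $T$ maps into the smaller space exactly when the
functional
\[ f\mapsto\text{coefficient of $z^{a_\sigma}$ in }Tf \]
vanishes on $U$. This functional kills every $f$ of order greater than
$a_\sigma-d$, and $a_\sigma-d\leq\min(u_\rho,\,e'+\rho-\ell)$. So it
lies in a fixed space whose dimension is at most $\rho+1$ and at most
\[ \#\{l\geq0:\ l-\lambda'_{l+1}\leq\rho-\ell\}. \]
The three bounds follow, because $\lambda'$ has at most $r-\ell$ parts
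in case i), none in case ii), and at most $r-1$ in case iii).\qed

\begin{proposition}\label{upper}
Let $V$ be tame with $N\geq7r$, $\dim\fD_r(V)\geq r^2+2$ and $m=0$.
Then $k\leq r-1$ and $\dim\fD_r(V)\leq(r+1)^2-2k$.
\end{proposition}

\emph{Proof.} By \eqref{balance} we have $k=k^\vee$, so we are free to
exchange $V$ and $V^\vee$. Let $s$ and $s^\vee$ be their numbers of
rows. There are two possibilities.

\begin{enumerate}
\item $\min(s,s^\vee)\leq r$.

Assume $s\leq s^\vee$ and put $i=r+1-s$. By Lemma~\ref{cost} i),
removing all the rows of the target $V$ costs at most $s(r+1)-k$. What
remains is
\[ \fD_r(V,g\cP_{N-s-1})\cong\fD_{i-1}(g^{-1}\cP_{N-s-1},V^\vee). \]
Now remove rows of $V^\vee$ until the codimension is
$s'=\min(s^\vee,r)$. By Lemma~\ref{cost} ii), an effective removal of a
row of length $\ell$ costs at most $i-\min(\ell,i)$. By
Proposition~\ref{dual}, the final space of operators has dimension at
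most $i(r+1-s')$. Adding up,
\[ \dim\fD_r(V)\leq(r+1)^2-k-\sum\min(\ell,i), \]
where the sum runs over the $s'$ effective removals from $V^\vee$. If
$s^\vee>r$, the sum is at least $r$. Otherwise it involves all the rows
of $V^\vee$, so it either equals $k$ or is at least
$i+s^\vee-1\geq r$. Thus
$\dim\fD_r(V)\leq(r+1)^2-k-\min(k,r)$, and both assertions follow.

\item $s>r$ and $s^\vee>r$.

We show that this cannot happen. Let $L$ and $L^\vee$ be the sums of
the $r$ longest rows of $V$ and of $V^\vee$, and assume
$L\geq L^\vee$. Remove rows of $V$, longest first, until
$V'=V(\sigma)$ has codimension $r$. Then $\sum\sigma_p\geq r$, and the
removed rows have total length $L_1\geq L$. Each of the $r$ effective
removals costs at most $r$, so $\dim\fD_r(V,V')\geq2$.

A non-zero element of $\fD_r(V,V')$ kills $r$ independent functions, so
its order is exactly $r$. The symbols therefore form a space of at
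least two independent sections of $\cO(2r)$. If $\tau_p$ is their least
order at $p$, then $\sum\tau_p\leq2r-1$.

Fix $p$ and choose $T\in\fD_r(V,V')$ whose symbol has order $\tau_p$ at
$p$. Let $d$ be its degree, and let $a'_0<\dots<a'_{N-r-1}$ be the
exponents of $V'$. By \eqref{roots}, $q_d$ has exactly $r$ roots in
$I_p(V)$. Hence $d=\tau_p-r$, and every $a'_l-d$ belongs to $I_p(V)$.
By \eqref{degbound}, the number $\nu_p=\tau_p-\sigma_p$ is
non-negative, and $\sum\nu_p\leq r-1$.

Dropping the index $p$, we have
\[ a'_l\geq a_{l+\sigma}\geq e+\sigma+l-\lambda_{l+\sigma+1}. \]
In particular $a'_r-d\geq e+2r-\nu=a_{2r-\nu}$. It follows that
$a'_l-d\geq a_{l+r-\nu}$ for all $l\geq r$, that is,
\[ a'_l\geq e+\sigma+l+\mu_{N-r-l+\nu},\qquad l\geq r. \]
Using the first estimate for $l<r$ and the second for $l\geq r$,
\[ \sum_l(a'_l-l)\geq(N-r)(e+\sigma)-\sum_{h>\sigma}\lambda_h
+\sum_{h>\nu}\mu_h . \]
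Sum over $p$ and apply \eqref{plucker} to $V'$. With
$L_2=\sum_p\sum_{h\leq\nu_p}\mu_{p,h}$ we obtain
\[ -(N-r)(N-r-1)\geq(N-r)(1-N+r)-(k-L_1)+(k^\vee-L_2), \]
so $L_2\geq L_1$. But $L_2$ is a sum of at most $r-1$ rows of $V^\vee$,
whence $L_2<L^\vee\leq L_1$. This is a contradiction.\qed
\end{enumerate}

We must still show that $m=0$, and that $V$ involves no conditions
linking different points. Define the {\em local closure} $\tilde V$ to
be the space of rational functions that, at each $p\in\PP^1$, agree
with some element of $V$ up to terms of order $e_p+r$ and higher.

\begin{proposition}\label{closed}
Let $V$ be tame with $N\geq7r$ and $\dim\fD_r(V)\geq r^2+2$. Then $m=0$
and $\tilde V=V$.
\end{proposition}

\emph{Proof.} Membership of $\tilde V$ means that
$\ord_pf\geq e_p-\lambda_{p,1}$ and that $\lambda_{p,1}$ further linear
conditions hold at each $p$. So $\tilde N=\dim\tilde V$ is finite and
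at least $1-\sum e_p=N+m$. The numbers $e_p+r,\dots,e_p+2r-1$ are
exponents of $V$, so we may replace $e_p+r$ by $e_p+2r$ in the
definition. As the elements of $\fD_r(V)$ have degree at least $-r$
everywhere, they preserve $\tilde V$. The first $2r$ exponents of
$\tilde V$ and $V$ agree at each point. By Lemma~\ref{monolemma},
$\tilde V$ is tame, with the same $e_p$ and $\lambda_p$ as $V$. Its
invariants are
\[ \tilde k=k,\qquad\tilde m=N+m-\tilde N\leq0,\qquad
\tilde k^\vee=k+\tilde N\tilde m\leq k. \]
It is enough to prove that the hypotheses imply $m=0$. Applied to
$\tilde V$, this gives $\tilde m=0$, and so $\tilde N=N$.

Take a counterexample with $k+k^\vee$ minimal. Passing to $V^\vee$ if
necessary, assume $m>0$. Then $\tilde k^\vee\leq k<k^\vee$, so
$\tilde m=0$ by minimality. Hence $\tilde N=N+m$, and
Proposition~\ref{upper} gives $k=\tilde k^\vee\leq r-1$. Also
$r\geq2$, because some $\mu_p$ is not empty. We shall see that
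$\dim\fD_r(V)\leq r^2+1$.

\begin{enumerate}
\item $m\geq r$.

By \eqref{balance}, $\mu_p$ is non-empty at more than $N$ points. So we
can choose such a point at which both partitions of $\tilde V$ are
empty. After a gauge transformation, the exponents of $\tilde V$ there
are $J=\{0,\dots,N+m-1\}$ and those of $V$ are
$I=\{l+\mu_{N-l}\}$. Put $w=|\mu|$, so that $1\leq w\leq r-1$.

The space $\gr\fD_r(V)$ preserves both $\cP_I$ and $\cP_J$. In degree
$\pm d$, the space $\fD_r(\cP_J)$ has dimension $r+1-d$, and each
$a\in I$ with $a\pm d\in J\setminus I$ prescribes one more root in
\eqref{roots}. In degree $-d$ there are $h_d$ such elements, so by
\eqref{hooks} the negative degrees contribute at least $w$ to the
codimension of $\gr\fD_r(V)$ in $\fD_r(\cP_J)$. In degree $r$ there is
at least one such element, coming from the least element of
$J\setminus I$. In degree $d$, for $1\leq d<r$, there are $d+h_d-o_d$
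of them, where
\[ o_d=\#\{a\in I:a\geq N+m-d\}=\#\{h:\mu_h-h\geq m-d\}. \]
Since $m\geq r$, we have
$\sum_{d<r}o_d\leq\sum_h(\mu_h-h)_+\leq w-1$. Using $h_1\geq1$, the
codimension is at least
\[ w+\sum_{d=1}^r\min(d,r+1-d)+1-(w-1)
=\Big\lfloor\frac{(r+1)^2}4\Big\rfloor+2\geq2r. \]

\item $1\leq m\leq r-1$.

The action on $\tilde V/V$ gives
$\dim\fD_r(V)\leq m^2+\dim\fD_r(\tilde V,V)$, and
\[ \fD_r(\tilde V,V)\cong\fD_{r-m}(V^\vee,\tilde V^\vee). \]
Remove all the $s\leq r-1$ rows of $\tilde V^\vee$, and put
\[ i=r+1-m,\qquad j=r+1-s\geq2,\qquad t=N-i . \]
By Lemma~\ref{cost}, each removal costs at most $i$, and at most $r-1$
if $m=1$. By Proposition~\ref{dual}, what remains is the space of
kernels in $V\otimes\cP_{\tilde N-s-1}$ that vanish to order $t$ along
the diagonal. This is $H^0(\cE_t\otimes\cO(\tilde N-s-1))$.

For a full space $\cP_n$ the bundle $\cE_t$ is a sum of copies of
$\cO(-t)$, and $V$ is contained in a gauge transform of some $\cP_n$.
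Since vector bundles on $\PP^1$ split, the bundle of $V$ has the form
$\cE_t=\bigoplus_{l=1}^i\cO(-t-\beta_l)$ with all $\beta_l\geq0$.
Formulas \eqref{degE} and \eqref{balance} give
\[ \sum_l\beta_l=\sum_p\sum_{h\leq i}\mu_{p,h}-im
\geq\frac ir\,k^\vee-im\geq\frac{im}r\,(N-r)\geq N-r\geq j . \]
Here we used that each $\mu_p$ has fewer than $r$ parts, that
$i\leq r$, and that $im\geq r$. The number of sections is therefore
$\sum_l(j-\beta_l)_+\leq(i-1)j$. If $m=1$ we obtain
\[ \dim\fD_r(V)\leq1+s(r-1)+(r-1)j=r^2 . \]
If $2\leq m\leq r-1$, then $im\geq2r-2$, and
\[ \dim\fD_r(V)\leq m^2+si+(i-1)j=(r+1)^2-im-j\leq r^2+1 . \]
\end{enumerate}
Both cases contradict the hypothesis.\qed

\section{The operators that preserve a cuspidal module}\label{exist}

We now show that the bound of Proposition~\ref{upper} is attained for
every choice of the points and coefficients in \eqref{cond}.

\begin{proposition}\label{lower}
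A cuspidal module $V$ of weight $k\leq r$ and dimension $N\geq7r$
satisfies $\dim\fD_r(V)=(r+1)^2-2k$.
\end{proposition}

\emph{Proof.} We have $V\subset\cP_n$ with $n+1=N+c$. Set $c_p=0$ at
points without conditions. By Hermite interpolation we can prescribe
the jet of order $2r+c_p$ at any $p\in\CC$ while satisfying the
conditions at all other points. So $a_0,\dots,a_{2r}$ are the first
non-negative integers different from the $g_{p,h}$. Since
$g_{p,h}\leq r+h-1$, we get $a_l=l+c_p$ for $r\leq l\leq2r$, and
\[ \sum_{l\leq r}(a_l-l)=(r+1)c_p-\sum_h(g_{p,h}-h+1). \]
In the same way $a_l=l-n$ at infinity for $l\leq2r$. By \eqref{degE},
$\deg\cE_{r+1}=(r+1)(r+c-n)-k$.

A linear map $T:V\to\cP_n$ has order at most $r$ exactly when the
functional $f\mapsto(Tf)(y)$ lies in $\cE_{r+1}^\perp$ for general $y$.
The Riemann--Roch theorem then gives
\[ \dim\fD_r(V,\cP_n)=h^0\big(\cE_{r+1}^\perp\otimes\cO(n)\big)
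\geq(r+1)(r+1+c)-k . \]
At each $p$ we impose the conditions $\phi_{p,h}\circ T=0$ in order of
increasing $h$. Suppose that $T$ satisfies the first $h-1$ of them and
has degree $d$ at $p$. The exponents of $TV$ avoid
$g_{p,1},\dots,g_{p,h-1}$, and they include at least $r+1$ of the
numbers $a_0+d,\dots,a_{2r}+d$. Hence $a_{2r}+d\geq r+h-1$, that is,
$d\geq h-1-r-c_p$. Put $w=g_{p,h}-h+1$. Then $\phi_{p,h}(Tf)=0$ as soon
as
\[ \ord_pf>w+r+c_p=a_{r+w}. \]
So the next condition amounts to at most $r+1+w$ linear equations on
$T$. In total there are at most $c(r+1)+k$ equations, and
$\dim\fD_r(V)\geq(r+1)^2-2k$.

Suppose that this inequality is strict. Then $\dim\fD_r(V)\geq r^2+2$,
so $V$ is tame by Lemma~\ref{monolemma}. The exponents found above give
$\sum_p|\lambda_p|=k$ and $m=0$. This contradicts
Proposition~\ref{upper}.\qed

\emph{Proof of Theorem~\ref{main}.} Proposition~\ref{lower} gives the
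sufficiency and the dimension formula. Conversely, let
$\dim\fD_r(V)\geq r^2+2$. By Theorem~\ref{alg} we may assume that $V$
is tame. By Propositions~\ref{closed} and~\ref{upper}, $V=\tilde V$,
$m=0$ and $\sum|\lambda_p|\leq r-1$. After a M\"obius transformation
$\lambda_\infty$ is empty. After multiplication by a rational function,
$a_0(p)=0$ at every finite $p$, so that $e_p=\lambda_{p,1}$ there.

Put $c=\sum\lambda_{p,1}$ and $n=-e_\infty=N-1+c$. Then $\tilde V$ is
the subspace of $\cP_n$ defined by $\lambda_{p,1}$ conditions on the
Taylor coefficients at each $p$. In echelon form these conditions read
\eqref{cond}, where the $g_{p,h}$ are the non-negative integers below
$e_p+r$ that are missing from $I_p(V)$. The weight counts the pairs
formed by an exponent and a larger missing integer, so it equals
$\sum|\lambda_p|$.\qed

\begin{corollary}
Let $r\geq2$ and $N=\dim V\geq7r$. Unless $V$ is equivalent to
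$\cP_{N-1}$, we have $\dim\fD_r(V)\leq(r+1)^2-2$, with equality exactly
when $V$ is equivalent to the exceptional module
$\langle1,z^2,\dots,z^N\rangle$.
\end{corollary}

\emph{Proof.} Conditions with $g_{p,h}=h-1$ only produce a common
factor. After dividing by it, weight $0$ leaves no condition, and
weight $1$ leaves a single condition $f'(p)+\alpha f(p)=0$. A M\"obius
transformation turns the latter into $f'(0)=0$.\qed

The threshold in Theorems~\ref{main} and~\ref{alg} cannot be lowered
for any $r$. For irrational $\alpha$, the space
\[ \langle1,z,\dots,z^{N-2},z^\alpha\rangle \]
has $b(d)=d+1$ for $1\leq d\leq r$, so the count \eqref{monodim}
provides $r^2+1$ operators. It is not equivalent to a space of
polynomials, because $z$ and $z^\alpha$ are algebraically independent.

A lower bound on $N$ of at least linear size is also necessary. Take
$r$ even, $N=r+2$ and $I=\{l,\alpha+l:0\leq l<N/2\}$. The same count,
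now including non-integer degrees, gives $N^2-|I-I|=r^2+r+1$ operators
preserving the transcendental space $\cP_I$.

\subsection{An example: operators of third order}

Let $r=3$ and $N\geq21$. Then $\dim\fD_3(V)$ is $16$, $14$, $12$, or at
most $10$. The first two values belong to $\cP_{N-1}$ and to the
exceptional module. The value $12$ occurs exactly for the spaces
equivalent to a subspace of some $\cP_n$ defined by one of the
following systems, with $p\neq p'$ and arbitrary constants $\alpha$,
$\beta$:
\begin{enumerate}
\item[i)] $f'(p)=\alpha f(p)$ and $f'(p')=\beta f(p')$;
\item[ii)] $f'(p)=\alpha f(p)$ and $f''(p)=\beta f(p)$;
\item[iii)] $f''(p)=\alpha f'(p)+\beta f(p)$.
\end{enumerate}
Moving $p$ and $p'$ to $0$ and $\infty$ and renaming the constants, the
first family becomes
\[ V_{\alpha,\beta}=\langle1+\alpha z,\ z^2,\dots,z^{n-2},\
z^n+\beta z^{n-1}\rangle . \]
For $\alpha=\beta=0$ we have $b(1)=3$, $b(2)=2$ and $b(3)=3$, and
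\eqref{monodim} confirms the value $4+2(1+2+1)=12$. For other values of
the parameters the space is not equivalent to a monomial one. Indeed,
an equivalence would come from a M\"obius transformation preserving the
pair of cusps $\{0,\infty\}$. The number of operators is nevertheless
the same.

The $X_2$ space of Tanaka \cite{Ta10} belongs to family i), since its
elements satisfy $f'=f$ at the two roots of a quadratic polynomial.
Proposition~\ref{lower} with $r=k=2$ shows that, in dimension at least
$14$, the four second order operators found there span $\fD_2$ together
with the constants.

\section{Summary and conclusions}

The classification of invariant subspaces with many operators extends
from monomials and second order to arbitrary analytic functions and
arbitrary order. In dimension at least $7r$, the presence of more than
$r^2+1$ operators of order at most $r$ forces a space to be polynomial
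and to be defined by one-point conditions. Each unit of weight then
removes exactly two operators. The $\mathfrak{sl}(2)$ module and the
exceptional module are the first two terms of this hierarchy, and
non-monomial modules appear from weight two on.

We have not tried to optimize the constant in the hypothesis
$N\geq7r$, and spaces of smaller dimension are not covered. At the
threshold $r^2+1$ the cuspidal modules of weight $r$ coexist with
transcendental spaces. It would be interesting to classify that level
for every $r$.

\end{document}
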